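\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb R}
\newcommand\bP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\dbar{\overline\partial}
\newcommand\iddb{\sqrt{-1}\,\partial\overline\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the deformation theorem\\ for extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
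\maketitle

\section{Introduction}

Calabi \cite{Ca1,Ca2} called a K\"ahler metric \emph{extremal} if the $(1,0)$-gradient of its scalar curvature is holomorphic, and he proposed these metrics as canonical representatives of K\"ahler classes. The basic examples are the metrics of constant scalar curvature (cscK). To construct them, Chen \cite{Ch2} introduced a continuity path, made of the \emph{twisted} equations studied by Fine \cite{Fi} and Stoppa \cite{St}. At the endpoint of this path, holomorphic vector fields can make the linearized equation degenerate. Chen, P\u aun and Zeng \cite{CPZ} showed that a solution at the endpoint can nevertheless be continued along the path, once it has been moved by a suitable automorphism. The purpose of this article is to give a short proof of their result.

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and put
\[
\cH=\{\varphi\in C^\infty(M,\bR):\ \omega_\varphi:=\omega+\iddb\varphi>0\}.
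\]
We write $R_\varphi$, $\tr_\varphi$ and $\nabla^{1,0}_\varphi$ for the scalar curvature, the trace and the gradient of $\omega_\varphi$, and $\underline R$ for the mean of $R_\varphi$, which depends only on $[\omega]$. A \emph{smooth path} is a family $\varphi_t\in\cH$ such that $(t,x)\mapsto\varphi_t(x)$ is smooth on $(1-\epsilon,1]\times M$ for some $\epsilon>0$. The first result is \cite[Theorem 1.1]{CPZ}.

\begin{thm}\label{thm1}
Suppose that $[\omega]$ contains a cscK metric $\omega_0$. Then there is a smooth path $\varphi_t$ satisfying
\begin{equation}\label{tcsck}
R_{\varphi_t}-\underline R-(1-t)(\tr_{\varphi_t}\omega-n)=0,
\end{equation}
and $\omega_{\varphi_1}$ is the pull-back of $\omega_0$ by an element of $\Aut_0(M)$.
\end{thm}

The second result concerns \emph{twisted extremal} metrics, that is, metrics for which the field $\nabla^{1,0}_\varphi(R_\varphi-(1-t)\tr_\varphi\omega)$ is holomorphic.

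\begin{thm}\label{thm2}
Suppose that $[\omega]$ contains an extremal metric $\omega_0$, and let $X$ be the $(1,0)$-gradient of its scalar curvature. Assume that $\cL_{\im X}\,\omega=0$. Then there is a smooth path $\varphi_t$ satisfying
\begin{equation}\label{text}
\nabla^{1,0}_{\varphi_t}\big(R_{\varphi_t}-(1-t)\tr_{\varphi_t}\omega\big)=X,
\end{equation}
and $\omega_{\varphi_1}$ is the pull-back of $\omega_0$ by an element of $\Aut_0(M)$. The metrics $\omega_{\varphi_t}$ are invariant under every automorphism preserving both $\omega$ and $\omega_0$.
\end{thm}

The invariance hypothesis does not appear in the statement of \cite[Theorem 1.2]{CPZ}. The proof given there assumes that $\omega$ is itself extremal, which is a special case of it. Without the hypothesis the statement is false, and Theorem \ref{thm2} covers every $\omega$ for which such a path exists:

\begin{prop}\label{sharp}
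{\rm(a)} Let $\varphi_t$ be a smooth path such that $\nabla^{1,0}_{\varphi_t}(R_{\varphi_t}-(1-t)\tr_{\varphi_t}\omega)$ is holomorphic for all $t<1$. Then the hypotheses of Theorem \ref{thm2} hold with $\omega_0=\omega_{\varphi_1}$.

{\rm(b)} The blow-up of $\bP^2$ at one point carries a K\"ahler metric $\omega$ whose class contains an extremal metric, but for which there is no such path.
\end{prop}

The fact behind (a), that the twisting form inherits the symmetry, was noted in the Sasakian setting by van Coevering \cite[\S4.5]{vC}.

\medskip

The proof in \cite{CPZ} extends the bifurcation argument of Bando and Mabuchi \cite{BM}. It minimizes an energy on an orbit of automorphisms, whose tangent spaces are described by Calabi's structure theorem. It then performs a Lyapunov--Schmidt reduction and applies the implicit function theorem a second time to the reduced equation. The derivative of that equation is found from a Leibniz-type identity for the Lichnerowicz operator, proved by a long computation. Lahdili \cite{La} adapts the same method to weighted extremal metrics. Berman and Berndtsson \cite{BB} avoid the bifurcation problem by using approximate solutions. These suffice to prove the uniqueness of extremal metrics, but they do not give the theorems above.

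Our approach is to let the automorphisms act on the twisting form, and to count them among the unknowns. Put $s=1-t$. In the cscK case we solve
\[
\frac1s\big(R(\eta)-\underline R\big)=\tr_\eta(\gamma^*\omega)-n,\qquad \eta=\omega_0+s\iddb w,
\]
for a function $w$ and an automorphism $\gamma$. This equation is regular at $s=0$. There, variations of $w$ give the image of the Lichnerowicz operator, and one integration by parts shows that variations of $\gamma$ fill the cokernel. Brouwer's theorem provides a solution at $s=0$, and a single application of the implicit function theorem continues it. We need no reduction, no Leibniz identity, no energy functional and no structure theory of $\Aut_0(M)$. The same argument gives both theorems.

Several ingredients have precedents. The orthogonality condition that selects the starting point goes back to \cite{BM}, and is used in \cite{BB,CPZ}. Lemma \ref{key} is the strict convexity of Chen's $J$-functional \cite{Ch1}, restricted to an orbit. Finding an automorphism by a topological argument is Hersch's device \cite{He}; see \cite{BLY} for a K\"ahler version. Moving the data by the symmetry group is familiar from the prescribed curvature problem on the sphere \cite{CY}, and rescaling the unknown by the parameter is standard in bifurcation theory \cite{CR}. We have not found this combination used for the present problem.

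\medskip

The article is organized as follows. Section 2 contains the integration by parts and the choice of the starting point. In Section 3 we solve the perturbation problem and deduce Theorem \ref{thm1}. Section 4 proves Theorem \ref{thm2} and Proposition \ref{sharp}.

\section{Preliminaries}

In this section and the next, $\omega_0=\sqrt{-1}\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ is any K\"ahler metric in $[\omega]$, and $K$ is any group of holomorphic automorphisms preserving both $\omega_0$ and $\omega$. For Theorem \ref{thm1} one can take $K$ trivial. The subscript $0$ refers to $\omega_0$, and $\Delta_0=\tr_0\iddb$. Functions are real-valued unless stated otherwise, and $\langle a,b\rangle=\int_M ab\,\omega_0^n$. For a function $f$ we set
\[
Z_f=\nabla_0^{1,0}f=g^{j\bar k}f_{\bar k}\,\partial_j,\qquad Y_f=\re Z_f .
\]
Integration by parts gives
\begin{equation}\label{green}
\langle f,\Delta_0u\rangle=-\int_M Y_f(u)\,\omega_0^n .
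\end{equation}

\begin{lem}\label{key}
If $Z_f$ is holomorphic and $\chi$ is a K\"ahler form, then
\[
\big\langle f,\tr_0(\cL_{Y_f}\chi)\big\rangle=-\int_M|Z_f|^2_\chi\,\omega_0^n .
\]
\end{lem}

\begin{proof}
Write $Z=Z_f$. As $Z$ is holomorphic and $\chi$ is closed, $\cL_Z\chi=\partial(i_Z\chi)$. Hence
\[
\int_M f\,\tr_0(\cL_Z\chi)\,\omega_0^n
=\int_M f\,g^{j\bar k}\nabla_j(Z^l\chi_{l\bar k})\,\omega_0^n
=-\int_M g^{j\bar k}f_j\,Z^l\chi_{l\bar k}\,\omega_0^n .
\]
Since $f$ is real, $g^{j\bar k}f_j=\overline{Z^k}$. Now take real parts.
\end{proof}

Consider the finite-dimensional space
\[
V=\{f\in C^\infty(M,\bR):\ f\text{ is $K$-invariant},\ Z_f\text{ is holomorphic},\ \langle f,1\rangle=0\},
\]
and let $\pi$ be the $L^2$-orthogonal projection onto $V$. For $f\in V$, let $\sigma_f\in\Aut_0(M)$ be the time-one map of $Y_f$. It commutes with $K$, the map $(f,x)\mapsto\sigma_f(x)$ is smooth, and $r\mapsto\sigma_{rf}$ is the flow of $Y_f$. We call a K\"ahler form $\chi$ \emph{centered} if $\pi(\tr_0\chi)=0$.

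\begin{prop}\label{center}
There is $h\in V$ such that $\sigma_h^*\omega$ is centered.
\end{prop}

\begin{proof}
We may assume $V\neq0$. We look for a zero of the continuous map
\[
m:V\to V,\qquad m(f)=-\pi(\tr_0\sigma_f^*\omega).
\]
For a unit vector $f\in V$ and a K\"ahler form $\chi$, put $q_\chi(r)=-\langle f,\tr_0\sigma_{rf}^*\chi\rangle$. Lemma \ref{key}, applied to $\sigma_{rf}^*\chi$, shows that $q_\chi'>0$. Since $q_{\omega_0}(0)=0$, we get $q_{\omega_0}(1)>0$. The unit sphere of $V$ is compact, so there is $\delta>0$, independent of $f$, such that $q_{\omega_0}(r)\geq\delta$ for $r\geq1$.

Write $\omega=\omega_0+\iddb u$. By \eqref{green},
\[
q_\omega(r)-q_{\omega_0}(r)=-\langle f,\Delta_0(u\circ\sigma_{rf})\rangle
=\frac{d}{dr}\int_M u\circ\sigma_{rf}\ \omega_0^n .
\]
The last integral is at most $C=\sup|u|\int_M\omega_0^n$ in absolute value. Since $q_\omega$ increases, we obtain for $\rho>1$
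\[
(\rho-1)\,q_\omega(\rho)\geq\int_1^\rho q_\omega(r)\,dr\geq(\rho-1)\delta-2C .
\]
Fix $\rho>1+2C/\delta$. Then $\langle m(\rho f),f\rangle=q_\omega(\rho)>0$ for every unit vector $f$, so $m$ points outward on the sphere of radius $\rho$. It follows that $m$ has a zero. Otherwise Brouwer's theorem would give a fixed point of $x\mapsto-\rho\,m(x)/\|m(x)\|$ in the closed ball of radius $\rho$, and this point would satisfy $\|x\|=\rho$ and $\langle m(x),x\rangle<0$.
\end{proof}

We also need two classical formulas; see \cite{Ca2} or \cite[\S4.1]{Sz}. The Lichnerowicz operator $\cD=(\dbar\nabla_0^{1,0})^*\,\dbar\nabla_0^{1,0}$ and the variation of the scalar curvature are given by
\begin{align*}
\cD v&=\Delta_0^2v+(\iddb v,\Ric_0)_0+g^{j\bar k}\,\partial_jR_0\,\partial_{\bar k}v,\\
\frac{d}{dr}\Big|_{r=0}R(\omega_0+r\iddb v)&=-\Delta_0^2v-(\iddb v,\Ric_0)_0 .
\end{align*}
For real $v$ put $Pv=\re\cD v$. The two formulas say that the operator
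\begin{equation}\label{S}
S(\psi):=R(\omega_0+\iddb\psi)-R_0-Y_{R_0}(\psi)
\end{equation}
satisfies $S(0)=0$ and $dS_0=-P$. Fix $\alpha\in(0,1)$, and let $C_K^{k,\alpha}$ be the space of real $K$-invariant functions of class $C^{k,\alpha}$.

\begin{lem}\label{fred}
The operator $P:C_K^{4,\alpha}\to C_K^{0,\alpha}$ has kernel $\bR\oplus V$, and its image is the $L^2$-orthogonal complement of $\bR\oplus V$. In particular it is Fredholm of index zero.
\end{lem}

\begin{proof}
The operator $P=\frac12(\cD+\overline\cD)$ is real, elliptic and self-adjoint, and $\langle v,Pv\rangle=\|\dbar Z_v\|_{L^2}^2$. So its kernel consists of the functions with holomorphic gradient, and its image is their orthogonal complement. The projection onto the kernel and the Green operator commute with $K$, so this description restricts to invariant functions.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Both theorems follow from the next statement, which requires no curvature assumption.

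\begin{thm}\label{main}
There exist $\epsilon>0$ and, for $|s|<\epsilon$, smooth $K$-invariant functions $\psi_s$, automorphisms $\gamma_s\in\Aut_0(M)$ commuting with $K$, and constants $c_s$, all depending smoothly on $s$, such that $\psi_0=0$, $\eta_s:=\omega_0+\iddb\psi_s>0$, and
\begin{equation}\label{eq}
R(\eta_s)-s\tr_{\eta_s}(\gamma_s^*\omega)=R_0+Y_{R_0}(\psi_s)+c_s .
\end{equation}
If $\omega$ is centered, one can take $\gamma_0=\mathrm{id}$.
\end{thm}

\begin{proof}
By Proposition \ref{center}, choose $h\in V$ such that the $K$-invariant form $\chi=\sigma_h^*\omega$ is centered. If $\omega$ is centered, take $h=0$. On the open set of pairs $(w,s)\in C_K^{4,\alpha}\times\bR$ with $\omega_0+s\iddb w>0$, define
\[
\cF(w,s)=\int_0^1dS_{\tau sw}(w)\,d\tau-\tr_{\omega_0+s\iddb w}\big(\sigma_{\pi w}^*\chi\big)+\langle w,1\rangle .
\]
The first term equals $S(sw)/s$ for $s\ne0$, and $-Pw$ for $s=0$. The automorphism $\sigma_{\pi w}$ ranges over a finite-dimensional family and acts only on the fixed smooth form $\chi$, so it causes no loss of derivatives. Thus $\cF$ is a smooth map from its domain in $C_K^{k+4,\alpha}\times\bR$ to $C_K^{k,\alpha}$, for every $k\geq0$. At $s=0$ it reads
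\[
\cF(w,0)=-Pw-\tr_0(\sigma_{\pi w}^*\chi)+\langle w,1\rangle .
\]

\noindent\emph{Step 1: a solution at $s=0$.}
The function $n-\tr_0\chi$ is orthogonal to the constants because $\chi\in[\omega_0]$, and to $V$ because $\chi$ is centered. By Lemma \ref{fred} there is a smooth invariant function $w_0$ with
\[
Pw_0=n-\tr_0\chi,\qquad \pi w_0=0,\qquad \langle w_0,1\rangle=n .
\]
Then $\cF(w_0,0)=0$.

\medskip
\noindent\emph{Step 2: the linearization is invertible.}
Since $\pi w_0=0$, the derivative of $\cF$ in $w$ at $(w_0,0)$ is
\[
Av=-Pv-\tr_0\big(\cL_{Y_{\pi v}}\chi\big)+\langle v,1\rangle .
\]
It differs from $-P$ by an operator of finite rank, so it has index zero. Suppose that $Av=0$. Pairing with $1$ gives $\langle v,1\rangle=0$, because $\cL_{Y_{\pi v}}\chi$ is exact. Pairing with $\pi v$ and using Lemma \ref{key} gives
\[
\int_M|Z_{\pi v}|_\chi^2\,\omega_0^n=0,
\]
so $\pi v=0$. Now $Pv=0$ and $v$ is orthogonal to $\ker P$, so $v=0$. Hence $A:C_K^{4,\alpha}\to C_K^{0,\alpha}$ is an isomorphism.

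The implicit function theorem gives a smooth curve $s\mapsto w_s\in C_K^{4,\alpha}$ through $w_0$, defined for $|s|<\epsilon$, whose graph is the zero set of $\cF$ near $(w_0,0)$. Put
\[
\psi_s=sw_s,\qquad \gamma_s=\sigma_h\circ\sigma_{\pi w_s},\qquad c_s=-s\langle w_s,1\rangle .
\]
By \eqref{S}, the identity $s\,\cF(w_s,s)=0$ is exactly \eqref{eq}.

\medskip
\noindent\emph{Step 3: regularity.}
This is the usual bootstrap. Let $s\neq0$, and suppose that $\psi_s\in C^{k,\alpha}$ with $k\geq4$. The function $F=\log(\eta_s^n/\omega_0^n)$ satisfies $\Delta_{\eta_s}F=\tr_{\eta_s}\Ric_0-R(\eta_s)$, and the right-hand side is in $C^{k-2,\alpha}$ by \eqref{eq}. Schauder theory gives $F\in C^{k,\alpha}$. Applied to the first derivatives of the equation $\eta_s^n=e^F\omega_0^n$, it then gives $\psi_s\in C^{k+1,\alpha}$. So every $w_s$ is smooth on $M$.

After shrinking $\epsilon$, the operators $A_s=\partial_w\cF(w_s,s):C_K^{4,\alpha}\to C_K^{0,\alpha}$ are invertible. Each is the sum of an elliptic operator with smooth coefficients and leading part $-\Delta_{\eta_s}^2$, and a finite-rank operator with smooth values. By elliptic regularity, $A_s:C_K^{k+4,\alpha}\to C_K^{k,\alpha}$ is invertible for every $k$. The implicit function theorem in these spaces, together with local uniqueness, shows that $s\mapsto w_s$ is smooth into $C_K^{k+4,\alpha}$ near every point of $(-\epsilon,\epsilon)$. Hence $w_s(x)$ is smooth in $(s,x)$.
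\end{proof}

For $s=1-t$, the metrics $(\gamma_s^{-1})^*\eta_s$ form a smooth family in $[\omega]$. We define $\varphi_t$ by
\begin{equation}\label{path}
\omega_{\varphi_t}=(\gamma_s^{-1})^*\eta_s,\qquad\int_M\varphi_t\,\omega^n=0 .
\end{equation}
This is a smooth path, since $\Delta_\omega\varphi_t=\tr_\omega\big((\gamma_s^{-1})^*\eta_s\big)-n$. It satisfies $\omega_{\varphi_1}=(\gamma_0^{-1})^*\omega_0$ and
\begin{equation}\label{pull}
\gamma_s^*\big(R_{\varphi_t}-(1-t)\tr_{\varphi_t}\omega\big)=R_0+Y_{R_0}(\psi_s)+c_s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $K$ trivial. As $R_0$ is constant, $Y_{R_0}=0$, and \eqref{pull} shows that $R_{\varphi_t}-(1-t)\tr_{\varphi_t}\omega$ is constant on $M$. Integrating against $\omega_{\varphi_t}^n$, we find that the constant is $\underline R-(1-t)n$. This is \eqref{tcsck}.
\end{proof}

\begin{remark}
In \cite[Theorems 3.1 and 4.4]{CPZ} the endpoint of the path is specified as the minimizer, on an orbit, of the functional $\iota$ with differential $\dot\varphi\mapsto\int_M\dot\varphi\,(\tr_\varphi\omega-n)\,\omega_\varphi^n/n!$. Our construction gives this too. For $f\in V$ we have $\cL_{Y_f}\omega_0=\iddb f$, so the derivative of $\iota$ along $r\mapsto\sigma_{rf}^*\omega_0$ at $r=0$ is $\langle f,\tr_0\omega\rangle/n!$. If $\omega_0$ is the minimizer, then $\omega$ is therefore centered, and the path \eqref{path} ends at $\omega_0$ itself.
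\end{remark}

\section{Twisted extremal K\"ahler metrics}

We use the following standard fact. Let $\eta$ be a K\"ahler metric and $f$ a real function such that $Z=\nabla_\eta^{1,0}f$ is holomorphic. Then $i_Z\eta=\sqrt{-1}\,\dbar f$, so $\cL_Z\eta=\iddb f$ is real, and $\im Z$ preserves $\eta$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K$ be the group of all automorphisms preserving both $\omega_0$ and $\omega$. By the hypothesis and the fact just recalled, $K$ contains the flow of $\im X$. Apply Theorem \ref{main}. Since $\psi_s$ is $K$-invariant, $(\im X)\psi_s=0$, and so $Y_{R_0}(\psi_s)=X(\psi_s)$. Since $X$ is holomorphic,
\[
i_X\eta_s=\sqrt{-1}\,\dbar\big(R_0+X(\psi_s)\big).
\]
Thus the right-hand side of \eqref{pull} has $(1,0)$-gradient $X$ with respect to $\eta_s=\gamma_s^*\omega_{\varphi_t}$. The holomorphic map $\gamma_s$ commutes with the flow of $\im X$, so it preserves $X$. This proves \eqref{text}. Finally, the metrics \eqref{path} are $K$-invariant, because $\eta_s$ is $K$-invariant and $\gamma_s$ commutes with $K$.
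\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Put $H_t=R_{\varphi_t}-(1-t)\tr_{\varphi_t}\omega$ and $X_t=\nabla_{\varphi_t}^{1,0}H_t$. Fix $t<1$ and let $\xi=\im X_t$. Since $X_t(H_t)$ is real, $\xi H_t=0$. The field $\xi$ preserves $\omega_{\varphi_t}$ and the complex structure, so it annihilates $R_{\varphi_t}$ and commutes with $\Delta_{\varphi_t}$. As $t\neq1$, it annihilates $\tr_{\varphi_t}\omega=n-\Delta_{\varphi_t}\varphi_t$. Hence $\xi\varphi_t$ is harmonic, and so constant. Therefore
\[
\cL_\xi\omega=\cL_\xi\omega_{\varphi_t}-\iddb(\xi\varphi_t)=0 .
\]
Letting $t\to1$, we see that $X_1=\nabla^{1,0}_{\varphi_1}R_{\varphi_1}$ is holomorphic and that $\cL_{\im X_1}\omega=0$.

\smallskip
(b) Let $M\subset\bP^2\times\bP^1$ be the blow-up of $\bP^2$ at a point. Every K\"ahler class of $M$ contains an extremal metric \cite{Ca1}. None contains a cscK metric, by the Matsushima--Lichnerowicz theorem \cite{Ma,Li}, because the Lie algebra of $\Aut_0(M)$ is not reductive. By (a), it therefore suffices to find a K\"ahler metric $\omega$ such that $\cL_{\im Z}\,\omega\ne0$ for every holomorphic field $Z\ne0$.

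Let $\omega_*$ be the restriction to $M$ of the product of the Fubini--Study metrics. It is real-analytic. Choose points $p_1,\dots,p_N$ such that no nonzero holomorphic field vanishes at all of them. Choose a smooth function $u$ which vanishes on a nonempty open set $U$ and has a strict local maximum at each $p_j$. After scaling $u$, the form $\omega=\omega_*+\iddb u$ is K\"ahler.

Suppose that $Z$ is holomorphic and that $\xi=\im Z$ preserves $\omega$. Then $\cL_\xi\omega_*$ vanishes on $U$, and hence everywhere by analyticity. So $\iddb(\xi u)=0$, and $\xi u$ is a constant, which is zero because it vanishes on $U$. The flow of $\xi$ thus preserves $u$, and so it fixes the strict local maxima $p_j$. It follows that $Z=0$.
\end{proof}

\begin{remark}
The invariance hypothesis does not affect the application to uniqueness in \cite{CPZ}. That application rests on two further results, which we do not reprove. First, two cohomologous extremal metrics $\omega$ and $\omega_0$ have the same field $X$ after one of them is pulled back by an automorphism \cite{Ca2,FM}. Then $\cL_{\im X}\,\omega=0$, so Theorem \ref{thm2} applies. Second, for $t<1$, convexity along weak geodesics \cite{BB,CLP} implies that at most one $\im X$-invariant metric in $[\omega]$ solves \eqref{text}. Since $\omega$ itself is a solution, $\omega_{\varphi_t}=\omega$ for $t<1$. Letting $t\to1$ shows that $\omega$ is a pull-back of $\omega_0$.
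\end{remark}

\begin{thebibliography}{CPZ}

\bibitem[BM]{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, in Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem[BLY]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994), 199--207.

\bibitem[Ca1]{Ca1} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259--290.

\bibitem[Ca2]{Ca2} E. Calabi, \emph{Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

\bibitem[CY]{CY} S.-Y. A. Chang and P. Yang, \emph{A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.

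\bibitem[Ch1]{Ch1} X. X. Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), 607--623.

\bibitem[Ch2]{Ch2} X. X. Chen, \emph{On the existence of constant scalar curvature K\"ahler metric: a new perspective}, arXiv:1506.06423.

\bibitem[CLP]{CLP} X. X. Chen, L. Li and M. P\u aun, \emph{Approximation of weak geodesics and subharmonicity of Mabuchi energy}, Ann. Fac. Sci. Toulouse Math. 25 (2016), 935--957.

\bibitem[CPZ]{CPZ} X. X. Chen, M. P\u aun and Y. Zeng, \emph{On deformation of extremal metrics}, arXiv:1506.01290.

\bibitem[CR]{CR} M. Crandall and P. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem[Fi]{Fi} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004), 397--432.

\bibitem[FM]{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995), 199--210.

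\bibitem[He]{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem[La]{La} A. Lahdili, \emph{Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics}, arXiv:2007.01345.

\bibitem[Li]{Li} A. Lichnerowicz, \emph{Sur les transformations analytiques des vari\'et\'es k\"ahl\'eriennes compactes}, C. R. Acad. Sci. Paris 244 (1957), 3011--3013.

\bibitem[Ma]{Ma} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. 11 (1957), 145--150.

\bibitem[St]{St} J. Stoppa, \emph{Twisted constant scalar curvature K\"ahler metrics and K\"ahler slope stability}, J. Differential Geom. 83 (2009), 663--691.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

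\bibitem[vC]{vC} C. van Coevering, \emph{Monge--Amp\`ere operators, energy functionals, and uniqueness of Sasaki-extremal metrics}, arXiv:1511.09167.

\end{thebibliography}

\end{document}
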